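\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\epsilon}
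\newcommand{\SO}{{\bf SO}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Characterisation of Normal and Anomalous Diffusion for Systems with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterise the limit laws for H\"older equivariant observables of ergodic compact group extensions of nonuniformly expanding maps, assuming only that the return time is integrable. The central limit theorem holds if and only if the induced observable is square integrable. Otherwise the Birkhoff sums have the same limits as an associated sum of independent random vectors, for every normalisation and along every subsequence. We also give necessary and sufficient conditions for weak convergence to Brownian motion and to L\'evy processes.

As an application, we settle a conjecture of Gottwald \& Melbourne on superdiffusion for group extensions of intermittency maps. The conjecture is true for Lipschitz cocycles and false for general H\"older cocycles, and we find the critical H\"older exponent.
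\end{abstract}

\section{Introduction}
\label{sec-intro}

For nonuniformly expanding maps~\cite{Young99}, the limit law for a H\"older observable is determined by its sums over excursions from a uniformly expanding subset. Light tails lead to the central limit theorem (CLT) and the weak invariance principle (WIP), while heavy tails lead to stable laws and L\'evy processes~\cite{Gouezel04,MZ15}. In systems with symmetry, the natural objects are equivariant observables of compact group extensions~\cite{NMA01}. Here the CLT is well understood when the base is sufficiently chaotic~\cite{FMT03,MN04}; see also~\cite{BHM05,Matharu19} for further statistical properties.

Gottwald \& Melbourne~\cite{GM13} predicted that over a weakly chaotic base the group either suppresses superdiffusion or preserves it, according to a simple algebraic condition. In~\cite{GM16} they proved the suppression. Their main result, \cite[Theorem~1.10]{GM16}, gives the CLT when the return time $r$ lies in $L^p$ for some $p>1$ and the induced observable $V$ lies in $L^2$, and gives the WIP when in addition a maximal function $V^*$ lies in $L^2$. The persistence of superdiffusion was left as \cite[Conjecture~1.7]{GM16}, and we are not aware of any subsequent proof.

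In this paper, we replace these sufficient conditions by a characterisation. Theorem~\ref{thm-CLT} removes the assumption $r\in L^p$, shows that $V\in L^2$ is necessary, and gives the exact condition for the WIP. Theorems~\ref{thm-iid} and~\ref{thm-FLT} identify all limit laws when $V\notin L^2$. We then use these results to decide the conjecture.

\begin{rmk}
The model for Theorem~\ref{thm-iid} is the theorem of Gou\"ezel~\cite{Gouezel10}, following Aaronson \& Denker~\cite{AD01}, that a scalar non-$L^2$ observable of a Gibbs-Markov map satisfies a limit law exactly when its independent analogue does. Functional limit laws without a group are obtained in~\cite{TK10,KPZ,MZ15,MV20,CFKM20,LMM}, and multivariate local limit theorems in~\cite{MPT}. Stable laws for independent random Euclidean motions were studied by Baldi~\cite{Baldi79}.

The spectral method of~\cite{AD01,Gouezel10} is not available here, because the transfer operator of a group extension need not have a spectral gap. Instead we use the limit theory for dependent arrays~\cite{DR78,JS03} in reversed time, an approach applied to dynamical systems by Tyran-Kami\'nska~\cite{TK10}. The main new ingredient is Lemma~\ref{lem-Poisson}, which controls the conditional laws of the increments one finite-dimensional representation at a time.
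\end{rmk}

Throughout, $G$ is a closed connected subgroup of $\SO(d)$ with Haar measure $\nu$. (An orthogonal representation of a compact connected Lie group reduces to this case by passing to its image.) Given a map $f:X\to X$ with invariant probability measure $\mu$, and H\"older functions $h:X\to G$ and $v:X\to\R^d$, we set
\[
f_h(x,g)=(fx,gh(x)),\qquad \phi(x,g)=g\cdot v(x),\qquad \phi_n=\sum_{j=0}^{n-1}\phi\circ f_h^j .
\]
As in~\cite{GM16}, the standing assumptions are that $m=\mu\times\nu$ is ergodic for $f_h$ and that $\int\phi\,dm=0$. We begin with intermittency maps, and state the general results in Subsection~\ref{sec-Intro-NUE}.

\subsection{Intermittency maps}

Let $X=[0,1]$, $\gamma\in[\frac12,1)$, $\alpha=1/\gamma$, and consider the map~\cite{LSV99}
\begin{align} \label{eq-LSV}
f(x)=\begin{cases} x(1+2^\gamma x^\gamma), & x\in[0,\frac12] \\ 2x-1, & x\in(\frac12,1]. \end{cases}
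\end{align}
Its absolutely continuous invariant probability measure $\mu$ has a density $\varrho$ that is positive and continuous on $(0,1]$. Put $c_0=\frac14\varrho(\frac12)\gamma^{-1/\gamma}$.

Write $\Fix g=\{x\in\R^d:gx=x\}$, and let $w$ be the orthogonal projection of $v(0)$ onto $\Fix h(0)$. By~\cite[Theorem~4.1]{GM16}, the WIP holds if $w=0$ and $v,h\in C^\eta$ with $\eta>\gamma-\frac12$. The conjecture in~\cite{GM16} is that if $w\neq0$, then $n^{-\gamma}\phi_n$ converges to an $\alpha$-stable law for $\gamma>\frac12$, and $(n\log n)^{-1/2}\phi_n$ converges to a normal law for $\gamma=\frac12$.

Call $g\in G$ {\em generic} if $\dim\Fix g\le\dim\Fix g'$ for all $g'\in G$. The generic elements form an open dense set of full measure, since the others lie in a proper real analytic subset of $G$.

\begin{thm}[Superdiffusion] \label{thm-stable}
Suppose that $w\neq0$, that $v$ is H\"older, and that $h\in C^\eta$. Assume either
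\[
\text{(i) }\ \eta>\gamma,\qquad\text{or}\qquad\text{(ii) }\ h(0)\text{ is generic and }\eta>\gamma/(1+\gamma).
\]
\begin{itemize}
\item[(a)] If $\gamma>\frac12$, then $n^{-\gamma}\phi_n\to_d Z$, where $Z$ is the $\alpha$-stable law with
\[
\log\E e^{i\xi\cdot Z}=-c_0\Gamma(1-\alpha)\cos\tfrac{\pi\alpha}{2}\int_G|\xi\cdot gw|^\alpha\bigl(1-i\sgn(\xi\cdot gw)\tan\tfrac{\pi\alpha}{2}\bigr)\,d\nu(g).
\]
Moreover, $n^{-\gamma}\phi_{[nt]}$ converges weakly in the $M_1$ topology to the corresponding L\'evy process.
\item[(b)] If $\gamma=\frac12$, then $(n\log n)^{-1/2}\phi_{[nt]}$ converges weakly to Brownian motion with covariance matrix $c_0\int_G(gw)(gw)^T\,d\nu(g)$.
\end{itemize}
\end{thm}

When $h(0)$ has no fixed vectors, we also lower the regularity needed for suppression.

\begin{thm}[Suppression] \label{thm-suppress}
Suppose that $\Fix h(0)=\{0\}$ and that $v,h\in C^\eta$ with $\eta>(\gamma-\frac12)/(1+\gamma)$. Then $\phi$ satisfies the CLT and WIP.
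\end{thm}

None of these exponents can be improved. In particular, the conjecture fails for general H\"older cocycles, even within the range $\eta>\gamma-\frac12$.

\begin{thm}[Sharpness] \label{thm-sharp}
For each $\gamma\in[\frac12,1)$ there are examples, satisfying the standing assumptions, of the following kinds.
\begin{itemize}
\item[(a)] $v$ is constant, $w\neq0$, $h\in C^\eta$, and $\phi_n$ does not converge in distribution under the conjectured normalisation. This occurs for $G=\SO(2)$ with $\eta=\gamma$, and for $G=\SO(3)$ with $h(0)$ generic and $\eta=\gamma/(1+\gamma)$.
\item[(b)] $v$ is constant, $w\neq0$, $h\in C^\eta$, and the WIP holds with normalisation $n^{1/2}$. This occurs for $G=\SO(2)$ with any $\eta<\frac12$, and for $G=\SO(3)$ with $h(0)$ generic and any $\eta<1/(2+2\gamma)$.
\item[(c)] (For $\gamma>\frac12$.) $G=\SO(2)$, $h$ is Lipschitz, $v\in C^\eta$, $v(0)=0$, and $n^{-1/2}\phi_n$ has no tight subsequence. This occurs with $\Fix h(0)=\{0\}$ and $\eta=(\gamma-\frac12)/(1+\gamma)$, and also with $h(0)=I$ and $\eta=\gamma-\frac12$.
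\end{itemize}
\end{thm}

\subsection{Extensions of nonuniformly expanding maps}
\label{sec-Intro-NUE}

We work in the setting of~\cite[Section~1.2]{GM16}. Thus $(X,d)$ is a bounded, locally compact, separable metric space, and $f:X\to X$ is nonsingular and ergodic for a Borel probability measure $\mu_0$. There is a set $Y\subset X$ of positive measure with an at most countable partition $\cP$ into sets of positive measure, and an integrable function $r:Y\to\Z^+$ that is constant on each $a\in\cP$. The map $F=f^r$ takes each $a\in\cP$ bijectively onto $Y$, with measurable inverse. There are constants $\lambda>1$, $C\ge1$ such that
\begin{equation} \label{eq-NUE}
d(Fy,Fy')\ge\lambda d(y,y'),\qquad d(f^\ell y,f^\ell y')\le Cd(Fy,Fy')
\end{equation}
for $y,y'\in a$ and $0\le\ell<r(a)$. Finally, the logarithms of the $\mu_0$-Jacobians of the inverse branches of $F$ are uniformly H\"older.

Let $\mu_Y$ and $\mu$ be the absolutely continuous invariant probability measures for $F$ and $f$. Set $m_Y=\mu_Y\times\nu$ and $\bar r=\int r\,d\mu_Y$. Write $h_j=h\,(h\circ f)\cdots(h\circ f^{j-1})$, and define on $Y$
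\[
V_\ell=\sum_{j=0}^{\ell-1}h_j\cdot v\circ f^j,\qquad V=V_r,\qquad V^*=\max_{0\le\ell\le r}|V_\ell|.
\]

\begin{thm} \label{thm-CLT}
The following are equivalent.
\begin{itemize}
\item[(a)] $V\in L^2$.
\item[(b)] $n^{-1/2}\phi_n\to_d N(0,\Sigma)$ for some (possibly singular) covariance matrix $\Sigma$.
\item[(c)] $n^{-1/2}\phi_n$ is tight along some subsequence.
\end{itemize}
When these hold, the WIP is valid if and only if $\lim_{t\to\infty}t^2\mu_Y(V^*>t)=0$.
\end{thm}

Next, let $S_n=\zeta_1+\dots+\zeta_n$, where the $\zeta_j$ are independent and distributed like $g\cdot V(y)$ under $m_Y$.

\begin{thm} \label{thm-iid}
Suppose that $V\notin L^2$. Let $b_n>0$, let $\cN\subset\Z^+$ be infinite, and let $Z$ be a random vector. Then
\[
b_n^{-1}\phi_n\to_d Z\ \text{ along }\cN\qquad\text{if and only if}\qquad b_n^{-1}S_{[n/\bar r]}\to_d Z\ \text{ along }\cN .
\]
\end{thm}

So the existence of a limit law reduces to a classical question about domains of attraction. It depends on $v$ and $h$ only through the law of $g\cdot V$; for $G=\SO(d)$, $d\ge2$, only through the law of $|V|$.

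For the functional version, let $W_n(t)=b_n^{-1}\phi_{[nt]}$, regarded as a random element of the Skorokhod space $D([0,\infty),\R^d)$. By $J_1$ and $M_1$ we always mean the strong versions of these topologies~\cite{Whitt02}. Let $[x,x']$ denote the segment joining $x,x'\in\R^d$. The failure of an excursion to be straight and monotone is measured by
\[
V^\sharp=\max_{0\le i\le j\le k\le r}\dist(V_j,[V_i,V_k]).
\]

\begin{thm} \label{thm-FLT}
Suppose that $b_n^{-1}\phi_n\to_d Z$, where either $V\notin L^2$, or $V\in L^2$ and $b_n=n^{1/2}$. Then the finite-dimensional distributions of $W_n$ converge to those of a L\'evy process $W$ with $W(1)=_dZ$. Moreover, $W_n\to_w W$ in the $M_1$ topology if and only if
\begin{equation} \label{eq-sharp}
\lim_{n\to\infty}n\,\mu_Y(V^\sharp>\eps b_n)=0\quad\text{for all $\eps>0$.}
\end{equation}
\end{thm}

\begin{rmk}
(a) When $W$ is continuous, $M_1$ convergence is the same as weak convergence in the locally uniform topology. When $W$ has jumps, $J_1$ convergence is impossible, since the jumps of $W_n$ are at most $|v|_\infty/b_n$.

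\vspace{1ex}\noindent
(b) The law of $\phi_n$ is $G$-invariant, and hence so is every limit. In particular, $\Sigma$ commutes with $G$. Convergence under $m$ is equivalent to convergence under any probability measure absolutely continuous with respect to $m$; see Section~\ref{sec-NUE}.
\end{rmk}

\subsection{Application to Euclidean group extensions}

The pair $(h,v)$ is a cocycle with values in $G\ltimes\R^d$, and $\phi_n$ is the displacement after $n$ steps of the resulting skew product~\cite{NMA01,GM13}. Take $G=\SO(d)$, $d\ge2$, and the map~\eqref{eq-LSV} with $\gamma\in(\frac12,1)$, and suppose that $h(0)$ is generic.

If $d$ is even, then $\Fix h(0)=\{0\}$. Theorem~\ref{thm-suppress} gives normal diffusion for all such $\gamma$ once $v,h\in C^{1/4}$.

If $d$ is odd, then $\Fix h(0)$ is a line and typically $w\neq0$. Theorem~\ref{thm-stable} then gives convergence to an isotropic $\alpha$-stable L\'evy process for all such $\gamma$ once $h\in C^{1/2}$. For $d=3$, the limit satisfies
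\[
\E e^{i\xi\cdot Z}=\exp\Bigl\{-\frac{c_0\Gamma(1-\alpha)\cos(\pi\alpha/2)}{1+\alpha}\,|w|^\alpha|\xi|^\alpha\Bigr\}.
\]
This establishes the odd-dimensional half of the Huygens principle proposed in~\cite{GM13}.

\vspace{1ex}
The paper is organised as follows. Section~\ref{sec-GM} treats group extensions of Gibbs-Markov maps. In Section~\ref{sec-NUE} we prove Theorems~\ref{thm-CLT}--\ref{thm-FLT}, apart from the $M_1$ criterion, which is proved in Appendix~\ref{sec-M1}. Section~\ref{sec-PM} contains the proofs of Theorems~\ref{thm-stable}--\ref{thm-sharp}.

\paragraph{Notation}
Both $a_n\ll b_n$ and $a_n=O(b_n)$ mean that $|a_n|/b_n$ is bounded, and $a_n\asymp b_n$ means $a_n\ll b_n\ll a_n$. We write $\|\cdot\|_p$ for $L^p$ norms and $|\cdot|_\infty$ for the supremum norm. Matrices carry the operator norm.

\section{Limit theorems for group extensions of Gibbs-Markov maps}
\label{sec-GM}

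Let $F$ be a measure-preserving map of a probability space $(Y,\mu_Y)$. Let $\cP$ be an at most countable partition that separates orbits, each of whose elements is mapped bijectively onto $Y$. Denote by $\cP_k$ the partition into $k$-cylinders. Fix $\theta\in(0,1)$ and put $d_\theta(y,y')=\theta^k$, where $k\ge0$ is greatest such that $y,y'$ share a $k$-cylinder. For $a\in\cP_k$, let $y_a$ be the point of $a$ with $F^ky_a=y$. The transfer operator of $F$ has the form $M^ku(y)=\sum_{a\in\cP_k}q_k(y_a)u(y_a)$, and we assume the Gibbs-Markov estimates
\begin{equation} \label{eq-GM}
q_k(y_a)\le D\mu_Y(a),\qquad |q_k(y_a)-q_k(y'_a)|\le D\mu_Y(a)d_\theta(y,y').
\end{equation}

Let $r:Y\to\Z^+$ be integrable and constant on partition elements. A function $u$ from $Y$ to a Euclidean space is {\em admissible}, with constant $A$, if
\[
|u(y)|\le Ar(a),\qquad |u(y)-u(y')|\le Ar(a)^2d_\theta(y,y')\qquad\text{for $y,y'\in a$, $a\in\cP$.}
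\]
Let $H:Y\to G$ satisfy $|H(y)-H(y')|\le Cr(a)d_\theta(y,y')$ for $y,y'\in a$. We suppose that $F_H(y,g)=(Fy,gH(y))$ is ergodic for $m_Y=\mu_Y\times\nu$. Given an admissible $V:Y\to\R^d$, set $\Phi(y,g)=g\cdot V(y)$ and $\Phi_n=\sum_{j<n}\Phi\circ F_H^j$. Let $S_n$ be a sum of $n$ independent copies of $\Phi$.

\begin{thm} \label{thm-GM}
Let $k_n\to\infty$ be integers.
\begin{itemize}
\item[(a)] If $V\in L^2$ and $\int\Phi\,dm_Y=0$, then $k_n^{-1/2}\Phi_{[k_nt]}$ converges weakly to a Brownian motion.
\item[(b)] If $b_n^2/k_n\to\infty$ and $b_n^{-1}S_{k_n}\to_dZ$, then $b_n^{-1}\Phi_{[k_nt]}$ converges weakly in the $J_1$ topology to the L\'evy process $W$ with $W(1)=_dZ$.
\end{itemize}
\end{thm}

We first record the probabilistic input. Let $\omega:[0,\infty)\to[0,1]$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be affine on $[1,2]$. Put $\tau(x)=\omega(|x|)x$ for $x\in\R^d$. Let $\cC$ be the set of bounded continuous functions $\R^d\to\R$ that vanish near $0$, and let $\cT=\cC\cup\{\tau,\tau\otimes\tau\}$. For an infinitely divisible $Z$ with
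\[
\log\E e^{i\xi\cdot Z}=i\xi\cdot B-\tfrac12\xi\cdot\Sigma\xi+\int\bigl(e^{i\xi\cdot x}-1-i\xi\cdot\tau(x)\bigr)\,d\Pi(x),
\]
set $\Lambda(\tau)=B$, $\Lambda(\tau\otimes\tau)=\Sigma+\int\tau\otimes\tau\,d\Pi$, and $\Lambda(\psi)=\int\psi\,d\Pi$ for $\psi\in\cC$. The next result is contained in~\cite[Theorems~VII.2.35 and~VIII.2.29]{JS03}.

\begin{prop} \label{prop-JS}
Let $\zeta_{n,j}$ be random vectors in $\R^d$, and let $k_n\to\infty$.
\begin{itemize}
\item[(a)] Suppose that each row is independent and identically distributed, and that $\zeta_{n,1}\to0$ in probability. Then $\sum_{j\le k_n}\zeta_{n,j}\to_dZ$ if and only if $Z$ is infinitely divisible and $k_n\E\psi(\zeta_{n,1})\to\Lambda(\psi)$ for all $\psi\in\cT$.
\item[(b)] Suppose that the rows are adapted to a filtration $(\cF_j)$, that $Z$ is infinitely divisible, and that for all $T>0$ and $\psi\in\cT$,
\[
\sup_{t\le T}\Bigl|\sum_{j\le k_nt}\E(\psi(\zeta_{n,j})|\cF_{j-1})-t\Lambda(\psi)\Bigr|+\sum_{j\le k_nT}\bigl|\E(\tau(\zeta_{n,j})|\cF_{j-1})\bigr|^2\to0
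\]
in probability. Then $\sum_{j\le k_nt}\zeta_{n,j}$ converges weakly in the $J_1$ topology to the L\'evy process $W$ with $W(1)=_dZ$.
\end{itemize}
\end{prop}

Define $Q(b)=\int\min\{1,|V|^2/b^2\}\,d\mu_Y$. This function is continuous and decreases to $0$, while $b^2Q(b)$ increases to $\|V\|_2^2\in[0,\infty]$. Since $\min\{1,|x|^2\}-|\tau(x)|^2$ lies in $\cC$, Proposition~\ref{prop-JS}(a) shows that if $b_n\to\infty$ and $b_n^{-1}S_{k_n}\to_dZ$, then
\begin{equation} \label{eq-Q}
\lim_{n\to\infty}k_nQ(b_n)\ \text{exists and is finite},\qquad \lim_{K\to\infty}\limsup_{n\to\infty}k_n\mu_Y(|V|>Kb_n)=0 .
\end{equation}
The first limit is zero if $Z=0$.

Let $\rho$ be an orthogonal representation of $G$ on a finite-dimensional space $E$. Following~\cite{FMT03}, we use the twisted operator $M_\rho u=M(\rho(H)^{-1}u)$, which is a contraction on each $L^p(Y,E)$. The transfer operator of $F_H$ is
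\[
L\Psi(y,g)=\sum_{a\in\cP}q_1(y_a)\Psi(y_a,gH(y_a)^{-1}),
\]
so $L(\rho(g)u)=\rho(g)M_\rho u$. Write $\bar u=\int\rho(g)u(y)\,dm_Y$. This vector is fixed by $\rho(G)$, and $\overline{M_\rho u}=\bar u$. Let $F_\theta$ be the space of $d_\theta$-Lipschitz functions $u:Y\to E$, with Lipschitz constant $|u|_\theta$ and norm $\|u\|_\theta=|u|_\infty+|u|_\theta$.

\begin{prop} \label{prop-LY}
(a) $\|M_\rho^ku\|_\theta\ll\theta^{k/2}\|u\|_\theta+\|u\|_1$ uniformly in $k\ge0$ and $u\in F_\theta$. This does not require ergodicity.

\noindent(b) $I-M_\rho$ has a bounded inverse on $\{u\in F_\theta:\bar u=0\}$.
\end{prop}

\begin{proof}
We have $M_\rho^ku(y)=\sum_{a\in\cP_k}q_k(y_a)\rho(H_k(y_a))^{-1}u(y_a)$, where $H_k=H\,(H\circ F)\cdots(H\circ F^{k-1})$. Since $\sup_a|u|\le\mu_Y(a)^{-1}\int_a|u|\,d\mu_Y+\theta^k|u|_\theta$, it follows from~\eqref{eq-GM} that $|M_\rho^ku|_\infty\ll\|u\|_1+\theta^k|u|_\theta$. Next, $\rho$ is Lipschitz, and by invariance of $\mu_Y$,
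\[
\sum_{a\in\cP_k}\mu_Y(a)|H_k(y_a)-H_k(y_a')|\ll\sum_{j=0}^{k-1}\theta^{k-j}d_\theta(y,y')\int r\circ F^j\,d\mu_Y\ll d_\theta(y,y').
\]
Together with~\eqref{eq-GM}, this gives $|M_\rho^ku|_\theta\ll|u|_\infty+\theta^k|u|_\theta$. Composing the two estimates proves~(a).

The unit ball of $F_\theta$ is compact in $L^1$. So by~(a) and~\cite{Hennion93}, $M_\rho$ has essential spectral radius less than $1$ on $F_\theta$. It is also power bounded, so $F_\theta$ is the direct sum of the kernel and the closed range of $I-M_\rho$. If $M_\rho u=u$, then $\rho(g)u$ is $L$-invariant, hence constant by ergodicity, so $u=\bar u$. The range is contained in $\{\bar u=0\}$, which meets the kernel trivially. Hence the range equals $\{\bar u=0\}$, and~(b) follows.
\end{proof}

If $r$ is merely integrable, then $M_\rho u$ need not be H\"older for admissible $u$, so the argument of~\cite{GM16} does not apply. The next lemma takes its place. It is important later that the bound is sublinear in $\|u\|_2$.

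\begin{lemma} \label{lem-Poisson}
Let $u\in L^2(Y,E)$ be admissible with constant $A$. Then there exists $\chi\in L^2(Y,E)$ with
\[
M_\rho u-\bar u=\chi-M_\rho\chi,\qquad \|\chi\|_2\le C\bigl(1+\|u\|_2^{1/2}\bigr),
\]
where $C$ depends on $u$ only through $A$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $Y_j=\{2^j\le r<2^{j+1}\}$ and $e_j=\int_{Y_j}r\,d\mu_Y$. Then $\sum e_j=\bar r$ and $\mu_Y(Y_j)\le2^{-j}\bar r$. Put $u_j=M_\rho(1_{Y_j}u)-\overline{1_{Y_j}u}$, so that $\bar u_j=0$. By~\eqref{eq-GM}, admissibility and the assumption on $H$,
\[
|u_j|_\infty\ll e_j,\qquad |u_j|_\theta\ll\sum_{a\subset Y_j}\mu_Y(a)r(a)^2\ll2^je_j .
\]
In particular, $\sum_ju_j=M_\rho u-\bar u$. By Cauchy-Schwarz, $\|u_j\|_1\le2\|1_{Y_j}u\|_1\ll2^{-j/2}\|u\|_2$. Hence
\[
\|u_j\|_2\le(|u_j|_\infty\|u_j\|_1)^{1/2}\ll2^{-j/4}\|u\|_2^{1/2}.
\]
Choose integers $n_j\ll j$ with $\theta^{n_j/2}\le2^{-j}$. Proposition~\ref{prop-LY}(a) gives $\|M_\rho^{n_j}u_j\|_\theta\ll e_j$. Define
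\[
\chi_j=\sum_{k<n_j}M_\rho^ku_j+(I-M_\rho)^{-1}M_\rho^{n_j}u_j .
\]
Then $(I-M_\rho)\chi_j=u_j$ and $\|\chi_j\|_2\ll j2^{-j/4}\|u\|_2^{1/2}+e_j$. Take $\chi=\sum_j\chi_j$.
\end{proof}

Let $(\cX_j)_{j\ge0}$ be the stationary ergodic Markov chain on $Y\times G$ with transition operator $L$ and initial law $m_Y$, and let $(\cF_j)$ be its natural filtration. This is the dynamics run backwards:
\begin{equation} \label{eq-reverse}
(\cX_N,\cX_{N-1},\dots,\cX_0)=_d(\mathrm{id},F_H,\dots,F_H^N)\quad\text{for all $N\ge1$.}
\end{equation}

\begin{cor} \label{cor-max}
Let $u$ be as in Lemma~\ref{lem-Poisson} and put $\Psi=\rho(g)u$. For all $N\ge1$,
\begin{itemize}
\item[(a)] $\bigl\|\max_{k\le N}|\sum_{j<k}(L\Psi(\cX_j)-\bar u)|\bigr\|_2\le CN^{1/2}(1+\|u\|_2^{1/2})$,
\item[(b)] $\bigl\|\max_{k\le N}|\sum_{j<k}(\Psi\circ F_H^j-\bar u)|\bigr\|_2\le CN^{1/2}(1+\|u\|_2)$,
\end{itemize}
where $C$ depends on $u$ only through $A$.
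\end{cor}

\begin{proof}
Let $\Xi=\rho(g)\chi$, so that $L\Psi-\bar u=\Xi-L\Xi$. The sum in~(a) equals
\[
\sum_{j<k}\bigl(\Xi(\cX_{j+1})-L\Xi(\cX_j)\bigr)+\Xi(\cX_0)-\Xi(\cX_k).
\]
The first term is a martingale, and $\max_{k\le N}|\Xi(\cX_k)|^2\le\sum_{k\le N}|\Xi(\cX_k)|^2$. So~(a) follows from Doob's inequality. Adding the martingale $\sum_{j<k}(\Psi(\cX_{j+1})-L\Psi(\cX_j))$ gives the bound in~(b) for the partial sums of $\Psi(\cX_j)-\bar u$. Now apply~\eqref{eq-reverse}.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-GM}}
Set $b_n=k_n^{1/2}$ in case~(a). It suffices to prove the assertions for the process $\sum_{j=1}^{[k_nt]}b_n^{-1}\Phi(\cX_j)$. Indeed, for an integer $T$, the reversal $x\mapsto x(T-)-x((T-\cdot)-)$ is $J_1$-continuous on $D([0,T],\R^d)$ and preserves the law of a L\'evy process. By~\eqref{eq-reverse}, it takes this process to one distributed like $b_n^{-1}\Phi_{[k_nt]}$ on $[0,T)$.

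(a) We use Gordin's method~\cite{Gordin69}. Apply Lemma~\ref{lem-Poisson} to $V$, with $\rho(g)=g$, and put $\Xi=g\cdot\chi\in L^2$. Then $L\Phi=\Xi-L\Xi$, so $\hat\Phi=\Phi+\Xi-\Xi\circ F_H\in L^2$ satisfies $L\hat\Phi=0$. Thus $\hat\Phi(\cX_j)$ is a stationary ergodic sequence of $L^2$ martingale differences, and it satisfies the WIP~\cite[Section~18]{Billingsley99}. The coboundary is negligible, since $\max_{j\le N}|\Xi(\cX_j)|=o(N^{1/2})$ almost surely by the ergodic theorem.

(b) We verify the hypotheses of Proposition~\ref{prop-JS}(b) for $\zeta_{n,j}=b_n^{-1}\Phi(\cX_j)$. Put $\eps_n=k_n^{1/2}/b_n\to0$. By~\eqref{eq-GM}, $L|\Phi|\le DA\bar r$. Hence
\[
\sum_{j\le k_nT}|\E(\tau(\zeta_{n,j})|\cF_{j-1})|^2\ll\eps_n^2\to0 .
\]
For a function $\psi$ on $\R^d$, write $\psi_n=\psi(\Phi/b_n)$ and
\[
D_n(\psi)=\max_{k\le k_nT}\Bigl|\sum_{j<k}\Bigl(L\psi_n(\cX_j)-\int\psi_n\,dm_Y\Bigr)\Bigr|.
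\]
By Proposition~\ref{prop-JS}(a), $k_n\int\psi_n\,dm_Y\to\Lambda(\psi)$ for $\psi\in\cT$. So it remains to show that $\|D_n(\psi)\|_1\to0$.

Suppose first that $\psi:\R^d\to E$ is bounded and Lipschitz, with $\psi(0)=0$ and $\psi(gx)=\rho(g)\psi(x)$ for some representation $\rho$. Then $b_n\psi_n=\rho(g)u_n$, where $u_n=b_n\psi(V/b_n)$ is admissible with constant independent of $n$. By~\eqref{eq-Q}, $\|u_n\|_2^2\ll b_n^2Q(b_n)\ll\eps_n^{-2}$. So Corollary~\ref{cor-max}(a) yields
\[
\|D_n(\psi)\|_2\ll\eps_n(1+\eps_n^{-1/2})\to0 .
\]
This covers $\tau$ and $\tau\otimes\tau$. It also covers $\omega(|x|/K)x^{\otimes p}$ for all $K,p\ge1$. Taking linear combinations of components, it covers $\omega(|x|/K)$ times any polynomial that vanishes at~$0$.

Now let $\psi\in\cC$, $K\ge1$ and $\delta>0$. Choose a polynomial $P$ that is within $\delta/(4K^2)$ of $\psi(x)/|x|^2$ on $\{|x|\le2K\}$, and put $\psi'(x)=\omega(|x|/K)|x|^2P(x)$. Then $\|D_n(\psi')\|_1\to0$, and
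\[
|\psi(x)-\psi'(x)|\le\delta\min\{1,|x|^2\}+|\psi|_\infty1_{\{|x|>K\}} .
\]
By stationarity,
\[
\|D_n(\psi-\psi')\|_1\le2Tk_n\bigl\{\delta Q(b_n)+|\psi|_\infty\,\mu_Y(|V|>Kb_n)\bigr\}.
\]
Let $n\to\infty$, and then $\delta\to0$ and $K\to\infty$, using~\eqref{eq-Q}.
\end{pfof}

For the converse statements, we need to know that large values of an admissible function do not cluster.

\begin{lemma} \label{lem-rare}
Let $u\ge0$ be admissible with constant $A$.
\begin{itemize}
\item[(a)] There is a constant $C_1$, depending on $u$ only through $A$, such that for all $t,N\ge1$ and all measurable $B\subset Y$,
\[
\sum_{k=1}^N\mu_Y(\{u>t\}\cap F^{-k}B)\le C_1\mu_Y(B)\bigl(N\mu_Y(u>t/2)+t^{-1/2}\bigr).
\]
\item[(b)] Let $b_n\to\infty$ and $k_n\ge1$. Then $b_n^{-1}\max_{j<k_n}u\circ F^j\to0$ in probability if and only if $k_n\mu_Y(u>\eps b_n)\to0$ for all $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
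Let $\psi=1-\omega(2u/t)$, so that $1_{\{u>t\}}\le\psi\le1_{\{u>t/2\}}$. On a $k$-cylinder, the oscillation of $\psi$ is at most $\min\{1,2Ar^2\theta^k\}$, and it is zero unless $r\ge t/(2A)$. Also, $\sum_{k\ge1}\min\{1,2Ar^2\theta^k\}\ll1+\log r\ll r^{1/2}$. By~\eqref{eq-GM},
\begin{equation} \label{eq-psi}
\sum_{k=1}^N|M^k\psi|_\infty\ll N\int\psi\,d\mu_Y+\int_{\{r\ge t/(2A)\}}r^{1/2}\,d\mu_Y\ll N\int\psi\,d\mu_Y+t^{-1/2}.
\end{equation}
Part~(a) follows, since $\mu_Y(\{u>t\}\cap F^{-k}B)\le\int_BM^k\psi\,d\mu_Y$.

The ``if'' part of~(b) is a union bound. For the converse, let $J=\sum_{j<N}\psi\circ F^j$ and $\sigma=\int J\,d\mu_Y\ge N\mu_Y(u>t)$. By~\eqref{eq-psi}, $\int J^2\,d\mu_Y\ll\sigma+\sigma^2$. Hence by Cauchy-Schwarz,
\[
\frac{\sigma}{1+\sigma}\ll\mu_Y(J>0)\le\mu_Y\bigl(\max\nolimits_{j<N}u\circ F^j>t/2\bigr).
\]
Take $N=k_n$ and $t=\eps b_n$.
\end{proof}

\section{Limit theorems for group extensions of nonuniformly expanding maps}
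\label{sec-NUE}

We return to the setting of Subsection~\ref{sec-Intro-NUE}. Let $\eta$ be a common H\"older exponent for $v$, $h$ and the logarithmic Jacobians, and put $\theta=\lambda^{-\eta}$. It is standard that $F:Y\to Y$ is ergodic and satisfies~\eqref{eq-GM}. The induced cocycle is $H=h_r$, so that $F_H=f_h^r$.

By~\eqref{eq-NUE}, $d(f^jy,f^jy')^\eta\ll d_\theta(y,y')$ for $y,y'\in a\in\cP$ and $j<r(a)$. Summing over $j$, we obtain for $\ell\le r(a)$ that
\[
|h_\ell(y)-h_\ell(y')|\ll r(a)d_\theta(y,y'),\qquad |V_\ell(y)-V_\ell(y')|\ll r(a)^2d_\theta(y,y').
\]
Also $|V_\ell|\le|v|_\infty r$. So $H$ has the regularity required in Section~\ref{sec-GM}, and $V$, $|V|$ and $V^\sharp$ are admissible.

Let $\Delta=\{(y,\ell):y\in Y,\ 0\le\ell<r(y)\}$ be the Young tower over $F$, with its ergodic invariant probability measure $\mu_\Delta=(\mu_Y\times\text{counting})/\bar r$. The semiconjugacy $p(y,\ell)=f^\ell y$ takes $\mu_\Delta$ to $\mu$. Form the $G$-extension of the tower map by the cocycle $h\circ p$, with measure $m_\Delta=\mu_\Delta\times\nu$. It factors onto $f_h$ under $\pi=p\times\mathrm{id}$, and its first return map to the base $Y\times G$ is $F_H$. In particular, $m_Y\le\bar r\,m$ and $\int\Phi\,dm_Y=\bar r\int\phi\,dm=0$.

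Since $r$ need not be a first return time for $f$, the following point requires an argument.

\begin{prop} \label{prop-erg}
The map $F_H$ is ergodic.
\end{prop}

\begin{proof}
It suffices to show that $m_\Delta$ is ergodic. Let $\kappa=\bar r^{-1}dm_Y/dm$, which is positive $m_Y$-almost everywhere. Let $B\subset\Delta\times G$ be invariant. Then $\pi_*(m_\Delta|_B)$ is $f_h$-invariant and absolutely continuous, so it equals $m_\Delta(B)m$. As $\pi$ is the inclusion on the base, $\kappa\le m_\Delta(B)$ almost everywhere on the part of $B$ in the base. Hence $\Delta\times G$ cannot be partitioned into invariant sets of arbitrarily small measure, and the invariant $\sigma$-algebra has an atom $B$.

Left translations by $G$ commute with the dynamics and so permute the atoms. The continuous function $g\mapsto m_\Delta(B\cap gB)$ therefore takes values in $\{0,m_\Delta(B)\}$. Since $G$ is connected, $gB=B$ mod~$0$ for all $g$. Thus $B=B_0\times G$ with $B_0\subset\Delta$ invariant, and $B$ has full measure.
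\end{proof}

We use the following theorem of Zweim\"uller~\cite[Theorem~1]{Zweimueller07}. Suppose that $R_n$ takes values in a separable metric space and that the distance between $R_n\circ f_h$ and $R_n$ tends to zero in probability. Then convergence in distribution of $R_n$ under one probability measure absolutely continuous with respect to $m$ implies the same convergence under all of them. If $b_n\to\infty$, this applies to $W_n$ and to its finite-dimensional projections, along any subsequence, because $|W_n\circ f_h-W_n|\le2|v|_\infty/b_n$. Also, tightness under $m$ implies tightness under $m_Y$. So from now on we work on $(Y\times G,m_Y)$.

Put $k_n=[n/\bar r]$ and $r_j=\sum_{i<j}r\circ F^i$. Define the lap number $N_n=\max\{j:r_j\le n\}\le n$, and let $\ell_n=n-r_{N_n}$. By the ergodic theorem, $N_n/k_n\to1$ almost surely. Since $\ell_n$ is the level in the tower at time $n$, invariance of $\mu_\Delta$ gives $\mu_Y(\ell_n\ge K)\le\bar r\mu_\Delta(\ell\ge K)$. Hence
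\begin{equation} \label{eq-rem}
|\phi_n-\Phi_{N_n}|\le|v|_\infty\ell_n,\qquad\text{and the sequence $\ell_n$ is tight.}
\end{equation}

\begin{lemma} \label{lem-forward}
Suppose that either (a) $V\in L^2$ and $b_n=n^{1/2}$, or (b) $b_n^2/n\to\infty$ and $b_n^{-1}S_{k_n}\to_dZ$ along $\cN$. Then $U_n(t)=b_n^{-1}\Phi_{N_{[nt]}}$ converges weakly in the $J_1$ topology to a L\'evy process $W$, and the finite-dimensional distributions of $W_n$ converge to those of $W$. In case~(a), $W$ is a Brownian motion. In case~(b), the convergence is along $\cN$ and $W(1)=_dZ$.
\end{lemma}

\begin{proof}
The process $U_n$ is the composition of $b_n^{-1}\Phi_{[k_nt]}$, which converges by Theorem~\ref{thm-GM}, with $t\mapsto N_{[nt]}/k_n$. The latter converges almost surely to the identity, locally uniformly. Composition is $J_1$-continuous when the limiting time change is continuous and strictly increasing~\cite[Theorem~13.2.2]{Whitt02}, so $U_n\to_wW$. Finally, $W$ has no fixed discontinuities, and $W_n(t)-U_n(t)\to0$ in probability for each $t$ by~\eqref{eq-rem}.
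\end{proof}

The next lemma goes in the opposite direction, from the original system to the independent one.

\begin{lemma} \label{lem-converse}
Suppose that $b_n\ge n^{1/2}$ and that $b_n^{-1}\phi_n$ is tight along $\cN$. Then, along $\cN$, $nQ(b_n)$ is bounded and $b_n^{-1}S_{k_n}$ is tight.
\end{lemma}

\begin{proof}
Throughout, $n\in\cN$. Let $C_1\ge1$ be the constant in Lemma~\ref{lem-rare}(a) for $u=|V|$, and put
\[
\delta=1/(20C_1),\qquad c_n=\min\{c\ge b_n:nQ(c)\le\delta\},\qquad p_n(K)=n\mu_Y(|V|>Kc_n).
\]
Then $p_n(1)\le\delta$ and $p_n(\frac12)\le4\delta$. By~\eqref{eq-rem}, $c_n^{-1}\Phi_{N_n}$ is tight. Let $\Psi=c_n\tau(\Phi/c_n)$, which depends on $n$. Denote its mean by $a_n$ and its Birkhoff sums by $\Psi_k$. We have $\Psi=g\cdot u_n$, where the $u_n$ are uniformly admissible and $\|u_n\|_2^2\le4c_n^2Q(c_n)\le c_n^2/n$. By Corollary~\ref{cor-max}(b),
\begin{equation} \label{eq-trunc}
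\bigl\|\max\nolimits_{k\le n}|\Psi_k-ka_n|\bigr\|_2\ll c_n .
\end{equation}

\noindent{\em Step 1: $na_n/c_n$ is bounded.}
With probability at least $1-\delta$, we have $|V|\circ F^j\le c_n$ for all $j<n$, and then $\Phi_{N_n}=\Psi_{N_n}$. Combining this with~\eqref{eq-trunc} and the tightness of $c_n^{-1}\Phi_{N_n}$, we find a constant $C$ such that $N_n|a_n|\le Cc_n$ with probability at least $\frac12$. Since $N_n/k_n\to1$, the claim follows. By~\eqref{eq-trunc} again, $c_n^{-1}(\Phi_{N_n}-\Psi_{N_n})$ is tight.

\vspace{1ex}\noindent{\em Step 2: $\kappa=\lim_{K\to\infty}\limsup_np_n(K)$ is zero.}
Suppose that $\kappa>0$. Let $K\ge2$ be so large that $\limsup_np_n(K/2)\le2\kappa$. Put $B=\{|V|>c_n\}$, $B'=\{|V|>Kc_n\}$ and $n'=[n/(2\bar r)]$. Let $E_n$ be the event that $F^iy\in B'$ for some $i<n'$, while $F^jy\notin B$ for all other $j<n$. The events corresponding to different $i$ are disjoint. So by Lemma~\ref{lem-rare}(a),
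\begin{align*}
\mu_Y(E_n)&\ge n'\Bigl\{\mu_Y(B')-\sum_{k=1}^n\mu_Y(B\cap F^{-k}B')-\sum_{k=1}^n\mu_Y(B'\cap F^{-k}B)\Bigr\}\\
&\ge\frac{n'}{n}\bigl\{p_n(K)-4C_1\delta\,p_n(K)-C_1\delta\,p_n(K/2)-o(1)\bigr\}.
\end{align*}
Hence $\limsup_n\mu_Y(E_n)\ge(\kappa-10C_1\delta\kappa)/(2\bar r)=\kappa/(4\bar r)$. On $E_n\cap\{N_n\ge n'\}$, we have $|\Phi_{N_n}-\Psi_{N_n}|>Kc_n$. Since $K$ is arbitrarily large and $\mu_Y(N_n\ge n')\to1$, this contradicts the tightness in Step~1.

\vspace{1ex}\noindent{\em Step 3: $c_n^{-1}S_{k_n}$ is tight.}
The sum $\sum_{j\le k_n}\tau(\zeta_j/c_n)$ has bounded mean by Step~1, and bounded variance because $nQ(c_n)\le\delta$. Outside an event of probability at most $p_n(K)$, it differs from $c_n^{-1}S_{k_n}$ by at most $K\#\{j\le k_n:|\zeta_j|>c_n\}$. This count has mean at most $\delta$, so the claim follows from Step~2.

\vspace{1ex}\noindent{\em Step 4: $c_n/b_n$ is bounded.}
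Otherwise, pass to a subsequence along which $c_n/b_n\to\infty$ and, by Step~3, $c_n^{-1}S_{k_n}\to_dZ$. Then $c_n^2/n\to\infty$, and eventually $nQ(c_n)=\delta$. By Lemma~\ref{lem-forward}, $c_n^{-1}\phi_n\to_dZ$. But $c_n^{-1}\phi_n\to0$ in probability, so $Z=0$. The remark after~\eqref{eq-Q} now gives $nQ(c_n)\to0$, a contradiction.

The lemma follows from Steps~3 and~4, since $Q(b_n)\le(c_n/b_n)^2Q(c_n)$.
\end{proof}

\begin{pfof}{Theorems~\ref{thm-CLT}, \ref{thm-iid} and~\ref{thm-FLT}}
In Theorem~\ref{thm-CLT}, (a) implies (b) by Lemma~\ref{lem-forward}, and clearly (b) implies (c). If (c) holds, then Lemma~\ref{lem-converse} shows that $nQ(n^{1/2})=\int\min\{n,|V|^2\}\,d\mu_Y$ is bounded along a subsequence. This gives~(a).

Now let $V\notin L^2$. Either convergence in Theorem~\ref{thm-iid} forces $b_n^2/n\to\infty$ along $\cN$. For otherwise $n^{-1/2}\phi_n$ or $n^{-1/2}S_{k_n}$ would converge along a subsequence. Then $V\in L^2$, by the previous paragraph or by~\eqref{eq-Q} respectively. The ``if'' part of Theorem~\ref{thm-iid} is therefore Lemma~\ref{lem-forward}(b). Conversely, suppose that $b_n^{-1}\phi_n\to_dZ$ along $\cN$. Then $b_n^{-1}S_{k_n}$ is tight along $\cN$ by Lemma~\ref{lem-converse}, and each of its limit points equals $Z$ by Lemma~\ref{lem-forward}(b).

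It follows that Lemma~\ref{lem-forward} applies under the hypotheses of Theorem~\ref{thm-FLT}. This proves the first assertion of that theorem, and the second is Proposition~\ref{prop-M1}.

Finally, let $V\in L^2$ and $b_n=n^{1/2}$. By Theorem~\ref{thm-FLT}, the WIP is equivalent to~\eqref{eq-sharp}, that is, to $t^2\mu_Y(V^\sharp>t)\to0$. Now $V^\sharp\le2V^*$ and $V^*\le|V|+V^\sharp$, while $t^2\mu_Y(|V|>t)\to0$. So $V^\sharp$ can be replaced by $V^*$ in this condition.
\end{pfof}

\section{Limit theorems for group extensions of intermittency maps}
\label{sec-PM}

Let $f$ be the map~\eqref{eq-LSV}, and let $r$ be the first return time to $Y=(\frac12,1]$. Let $x_0=\frac12$, and let $x_{k+1}\in(0,\frac12)$ be the preimage of $x_k$. We use the standard facts~\cite{LSV99,Young99,Gouezel04} that $x_k\sim\frac12(\gamma k)^{-1/\gamma}$ and that $f^k$ has uniformly bounded distortion on $(x_{k+1},x_k]$. Since $\{r>n\}=(\frac12,\frac12(1+x_{n-1})]$ and $\mu_Y=\bar r\mu|_Y$,
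\begin{equation} \label{eq-tail}
\mu_Y(r>t)\sim c_0\bar r\,t^{-\alpha}.
\end{equation}
For $y\in Y$ with $r(y)=n$, write $z_j=f^jy$. Then $z_j\in(x_{n-j},x_{n-j-1}]$ for $1\le j<n$, so
\begin{equation} \label{eq-z}
z_j\ll(n-j)^{-1/\gamma},\qquad |z_{j+1}-z_j|=2^\gamma z_j^{1+\gamma}\ll(n-j)^{-1-1/\gamma}.
\end{equation}
We abbreviate $h_j(y)$ to $h_j$. The resummation in~\cite[Section~4]{GM16}, attributed there in its final form to Gou\"ezel, uses the first estimate in~\eqref{eq-z}. Our gain comes from using the second.

\begin{prop} \label{prop-parts}
Let $u:[0,x_K]\to\R^d$ be $C^\eta$, and put $\beta=\eta(1+\gamma)/\gamma$. Then, uniformly for $r(y)=n$ and $\ell<n-K$,
\[
\Bigl|\sum_{j=1}^{\ell-1}h_j\,(h(z_j)-I)u(z_j)\Bigr|\ll\sum_{i=1}^ni^{-\beta}.
\]
\end{prop}

\begin{proof}
The $j$th term equals
\[
\bigl\{h_{j+1}u(z_{j+1})-h_ju(z_j)\bigr\}+h_{j+1}\bigl(u(z_j)-u(z_{j+1})\bigr).
\]
The first part telescopes, and the second is $O((n-j)^{-\beta})$ by~\eqref{eq-z}.
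\end{proof}

\begin{pfof}{Theorem~\ref{thm-suppress}}
Decreasing $\eta$ if necessary, we may suppose that $1-\frac1{2\gamma}<\beta<1$. The function $u=(h-I)^{-1}v$ is defined and $C^\eta$ on $[0,x_K]$ for some $K$. Proposition~\ref{prop-parts} accounts for all but boundedly many of the terms in $V_\ell$, so $V^*\ll r^{1-\beta}$. Since $2(1-\beta)<\alpha$, it follows from~\eqref{eq-tail} that $V^*\in L^2$. Apply Theorem~\ref{thm-CLT}.
\end{pfof}

\begin{lemma} \label{lem-straight}
Under the hypotheses of Theorem~\ref{thm-stable},
\[
\max_{\ell\le n}|V_\ell(y)-\ell\,h(y)w|=o(n)\quad\text{as $n=r(y)\to\infty$, uniformly in $y$.}
\]
\end{lemma}

\begin{proof}
By~\eqref{eq-z}, $\sum_{j<n}|v(z_j)-v(0)|=o(n)$. So we may replace $v$ by the constant $v(0)$.

In case~(i), for $1\le j<n$,
\[
|h_j-h(y)h(0)^{j-1}|\le\sum_{k=1}^{j-1}|h(z_k)-h(0)|\ll(n-j)^{1-\eta/\gamma}.
\]
These errors sum to $o(n)$. Also $\sum_{j<\ell}h(0)^jv(0)=\ell w+O(1)$, because $v(0)-w$ lies in the range of $h(0)-I$. The result follows.

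In case~(ii), we have $\beta=\eta(1+\gamma)/\gamma>1$. For $x$ near $0$, the matrix $h(x)$ has exactly $\dim\Fix h(0)$ eigenvalues near $1$. Since $h(0)$ is generic, they all equal $1$. Hence the orthogonal projection $P(x)$ onto $\Fix h(x)$ is a Riesz projection over a fixed contour, and is $C^\eta$ on some interval $[0,x_K]$. On this interval, write
\[
v(0)=w(x)+(h(x)-I)u(x),
\]
where $w(x)=P(x)v(0)$ and $u(x)=(h(x)-I+P(x))^{-1}(I-P(x))v(0)$. Both functions are $C^\eta$, and $w(0)=w$. By Proposition~\ref{prop-parts}, the contribution of $u$ to $V_\ell$ is bounded. Since $h(x)w(x)=w(x)$,
\[
|h_{j+1}w(z_{j+1})-h_jw(z_j)|=|w(z_{j+1})-w(z_j)|\ll(n-j)^{-\beta}.
\]
Hence $h_jw(z_j)=h(y)w(z_1)+O((n-j)^{1-\beta})$ for $1\le j<n-K$. These errors sum to $o(n)$, and $w(z_1)\to w$ as $n\to\infty$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-stable}}
Let $b_n=n^\gamma$ if $\gamma>\frac12$, and $b_n=(n\log n)^{1/2}$ if $\gamma=\frac12$. By Lemma~\ref{lem-straight}, $V^\sharp=o(r)$, and by~\eqref{eq-tail}, $n\mu_Y(r>b_n)$ is bounded. Hence~\eqref{eq-sharp} holds. Also $\Phi=r\,g'w+o(r)$, where $g'=gh(y)$ has law $\nu$ and is independent of $y$. In particular, $V\notin L^2$. By Theorems~\ref{thm-iid} and~\ref{thm-FLT}, it remains to find the limit of $b_n^{-1}S_{k_n}$.

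If $\gamma>\frac12$, then~\eqref{eq-tail} gives
\[
k_n\int\psi(\Phi/b_n)\,dm_Y\to c_0\int_G\int_0^\infty\psi(t\,gw)\,\alpha t^{-1-\alpha}\,dt\,d\nu(g)\quad\text{for $\psi\in\cC$.}
\]
Thus $\Phi$ is regularly varying of index $\alpha\in(1,2)$ and has mean zero. By the classical stable limit theorem~\cite{Rvaceva62}, $b_n^{-1}S_{k_n}\to_dZ$ with
\[
\log\E e^{i\xi\cdot Z}=c_0\int_G\int_0^\infty\bigl(e^{it\xi\cdot gw}-1-it\,\xi\cdot gw\bigr)\alpha t^{-1-\alpha}\,dt\,d\nu(g).
\]
Evaluating the inner integral gives the stated formula.

If $\gamma=\frac12$, then $k_n\mu_Y(|V|>\eps b_n)\to0$ for all $\eps>0$. Since $\Phi$ has mean zero,
\[
k_n\Bigl|\int\tau(\Phi/b_n)\,dm_Y\Bigr|\le\frac{k_n}{b_n}\int_{\{|V|>b_n\}}|V|\,d\mu_Y\ll\frac{n}{b_n^2}\to0 .
\]
Moreover, $\int_{\{|V|\le t\}}\Phi\Phi^T\,dm_Y=2c_0\bar r\log t\int_G(gw)(gw)^T\,d\nu+o(\log t)$. As $2\log b_n\sim\log n$, Proposition~\ref{prop-JS}(a) gives the stated normal law.
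\end{pfof}

We now turn to the examples. Ergodicity can be arranged by choosing $h$ suitably away from $0$. Let $J$ be a compact interval in the interior of $\{r=2\}$. Since $G$ is compact and connected, there is a Lipschitz function $h:[x_1,1]\to G$ with
\begin{equation} \label{eq-away}
h=I\ \text{ on }[x_1,1]\setminus J,\qquad h(J)\ \text{ generates a dense subgroup of }G.
\end{equation}

\begin{prop} \label{prop-example}
If $h:X\to G$ is H\"older and satisfies~\eqref{eq-away}, then $f_h$ is ergodic.
\end{prop}

\begin{proof}
It suffices to show that $F_H$ is ergodic. If not, the Peter-Weyl theorem provides a nontrivial irreducible representation $\rho$ and a nonzero $u\in L^2$ with $u=\rho(H)\,u\circ F$. Then $M_\rho u=u$. Choose $u_i\in F_\theta$ converging to $u$ in $L^1$. By Proposition~\ref{prop-LY}(a), for suitable $n_i$ the functions $M_\rho^{n_i}u_i$ are bounded in $F_\theta$, and they still converge to $u$ in $L^1$. Hence we may take $u\in F_\theta$, and the equation holds everywhere.

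On $\{r=1\}$ we have $H=I$, so $u=u\circ F$ there. Pulling back repeatedly by this branch, which contracts $d_\theta$, shows that $u$ is constant. On $J$ we have $H=h$, so this constant is fixed by $\rho(h(J))$, and hence by $\rho(G)$. This is a contradiction.
\end{proof}

Define $s:(0,\frac12]\to[0,\infty)$ to be affine on $[x_1,x_0]$ with $s(x_0)=0$ and $s(x_1)=1$, and extend it by $s(x)=s(fx)+1$ for $x\le x_1$. Then $s(x_k)=k$. On $(0,x_1]$ we have $s(x)\asymp x^{-\gamma}$ and, by bounded distortion, $|s'(x)|\ll x^{-1-\gamma}$.

\begin{prop} \label{prop-Holder}
Let $\beta\in(0,1]$. Suppose that $\varphi$ is $C^1$ on $[4,\infty)$ with $|\varphi(s)|+|\varphi'(s)|\ll s^{-\beta}$. Then $u=\varphi\circ s$, extended by $u(0)=0$, is H\"older on $[0,x_4]$ with exponent $\beta\gamma/(1+\gamma)$. If moreover $|\varphi'(s)|\ll s^{-\beta-1}$, then it is H\"older with exponent $\beta\gamma$.
\end{prop}

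\begin{proof}
Put $\sigma=1+\gamma$ in the first case and $\sigma=1$ in the second, and let $\eta=\beta\gamma/\sigma$. Then $|u(x)|\ll x^{\sigma\eta}$ and $|u'(x)|\ll x^{\sigma(\eta-1)}$. Let $x'<x$. If $x-x'\ge\frac12x^\sigma$, the first bound gives $|u(x)-u(x')|\ll(x-x')^\eta$. Otherwise $x'\ge\frac12x$, and the second bound gives the same estimate.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-sharp}}
In each case we define $h$ on $[0,x_4]$, and extend it to be Lipschitz on $[x_4,1]$ and to satisfy~\eqref{eq-away}. The groups have no nonzero fixed vectors, so $\int\phi\,dm=0$. For $r(y)=n$, write $s_j=s(z_j)=s_1-(j-1)$, noting that $s_1=n+O(1)$. We identify $\R^2$ with $\C$.

Parts~(a) and~(b) use the same construction. Let $\Theta:[3,\infty)\to\R$ satisfy $|\Theta'|\ll s^{-\beta}$ and $|\Theta''|\ll s^{-\beta-1}$. For $G=\SO(2)$, take $v\equiv1$, $K(t)=e^{it}$ and $R(t)=I$. For $G=\SO(3)$, take $v\equiv e_3$, and let $K(t)$ and $R(t)$ be the rotations through angle $t$ about $e_1$ and $e_3$ respectively. Put $\Omega(s)=K(\Theta(s))R(-s)$. Define $h(0)=R(1)$ and, with $s=s(x)$,
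\[
h(x)=\Omega(s)^{-1}\Omega(s-1)=R(s)K\bigl(\Theta(s-1)-\Theta(s)\bigr)R(1-s),\qquad x\in(0,x_4].
\]
Then $w=v\neq0$, and $h(0)$ is generic in the case of $\SO(3)$. By Proposition~\ref{prop-Holder} applied to $h-h(0)$, the cocycle is H\"older with exponent $\beta\gamma$ for $\SO(2)$, and with exponent $\beta\gamma/(1+\gamma)$ for $\SO(3)$.

The product $h_j$ telescopes, and $R(t)$ fixes $v$. So $h_jv=h(y)\Omega(s_1)^{-1}K(\Theta(s_j))v$ for $1\le j\le n-5$. Hence
\begin{equation} \label{eq-osc}
|V_\ell(y)|=\Bigl|\sum_{1\le j\le\min\{\ell,n-5\}}e^{i\Theta(s_j)}\Bigr|+O(1).
\end{equation}

(a) Take $\beta=1$ and $\Theta(s)=\int_3^sa(t)t^{-1}\,dt$, where $a(t)=\sin\log\log t$. For each fixed $t\in(0,1]$, we have $\Theta(nt)-\Theta(n)=a(n)\log t+o(1)$. Comparing~\eqref{eq-osc} with an integral and using dominated convergence,
\[
|V|=\Bigl|\int_3^ne^{i\Theta(s)}\,ds\Bigr|+O(\log n)=n\Bigl|\int_0^1t^{ia(n)}\,dt\Bigr|+o(n)=\frac{n(1+o(1))}{(1+a(n)^2)^{1/2}}.
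\]
Since $1+a^2$ is slowly varying, it follows from~\eqref{eq-tail} that
\[
\mu_Y(|V|>t)\sim c_0\bar r\,t^{-\alpha}\varphi(\log\log t),\qquad\varphi=(1+\sin^2)^{-\alpha/2}.
\]
In particular, $V\notin L^2$. Let $b_n$ be the conjectured normalisation. From $Q(b)=2b^{-2}\int_0^bt\,\mu_Y(|V|>t)\,dt$ we obtain $k_nQ(b_n)\sim c_0\tilde\varphi(\log\log b_n)$, where
\[
\tilde\varphi=\frac{2\varphi}{2-\alpha}\quad\text{if $\alpha<2$},\qquad\tilde\varphi(x)=\int_0^\infty\varphi(x-z)e^{-z}\,dz\quad\text{if $\alpha=2$.}
\]
In both cases $\tilde\varphi$ is continuous, periodic and nonconstant (in the second case because $\tilde\varphi+\tilde\varphi'=\varphi$). The sequence $\log\log b_n$ diverges with increments tending to zero, so $k_nQ(b_n)$ does not converge. By~\eqref{eq-Q} and Theorem~\ref{thm-iid}, $b_n^{-1}\phi_n$ does not converge in distribution.

(b) Take $\Theta(s)=s^{1-\beta}$, where $0<\beta<1/(2\gamma)$. On $[3,n]$, the derivative $\Theta'$ is monotone with values in $[(1-\beta)n^{-\beta},1]$. The Kusmin-Landau inequality~\cite[Theorem~2.1]{GK91} bounds the sums in~\eqref{eq-osc} by a constant times $1/\min\Theta'$. Thus $V^*\ll r^\beta\in L^2$, and the WIP holds by Theorem~\ref{thm-CLT}. As $\beta$ varies, we obtain all of the stated exponents.

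(c) Let $\beta=1-\frac1{2\gamma}$ and $\sigma\in\{0,1\}$. On $[0,x_4]$, put $h=e^{i\sigma}$ and $v=s^{-\beta}e^{i\sigma s}$, with $v(0)=0$. Extend $v$ to be Lipschitz on $[x_4,1]$. By Proposition~\ref{prop-Holder}, $v$ has exponent $(\gamma-\frac12)/(1+\gamma)$ when $\sigma=1$, and exponent $\gamma-\frac12$ when $\sigma=0$. Now $h_jv(z_j)=h(y)e^{i\sigma s_1}s_j^{-\beta}$ for $1\le j\le n-5$, so $|V|\sim2\gamma\,r^{\alpha/2}$. By~\eqref{eq-tail}, $V\notin L^2$. Apply Theorem~\ref{thm-CLT}.
\end{pfof}

\appendix

\section{Inducing the functional limit theorem}
\label{sec-M1}

The sufficiency part of the following result adapts the inducing argument of Melbourne \& Zweim\"uller~\cite{MZ15}; see also~\cite{MV20} for quantities like $V^\sharp$, and~\cite{CFKM20} for vector-valued observables. The necessity part rests on Lemma~\ref{lem-rare}.

Recall from~\cite[Chapter~12]{Whitt02} that the completed graph of $x\in D([0,T],\R^d)$ is obtained by filling in the jumps with segments. The $M_1$ distance between two paths is the infimum of the uniform distances between continuous monotone parametrisations of their completed graphs. Since $W$ has no fixed discontinuities, weak convergence on $[0,\infty)$ is equivalent to weak convergence on $[0,T]$ for every $T$.

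\begin{prop} \label{prop-M1}
In the situation of Lemma~\ref{lem-forward}, with $\cN=\Z^+$, we have $W_n\to_wW$ in the $M_1$ topology if and only if~\eqref{eq-sharp} holds.
\end{prop}

\begin{proof}
We work on $(Y\times G,m_Y)$. Since $r\in L^1$, the ergodic theorem gives
\begin{equation} \label{eq-rmax}
n^{-1}\max\nolimits_{j\le nT}r\circ F^j\to0\quad\text{almost surely.}
\end{equation}

\noindent{\em Necessity.}
Let $\operatorname{osc}(x,\delta)$ be the supremum of $\dist(x(t_2),[x(t_1),x(t_3)])$ over $t_1\le t_2\le t_3$ in $[0,1]$ with $t_3-t_1\le\delta$. By the tightness criterion for $M_1$~\cite[Theorem~12.12.3]{Whitt02}, weak convergence implies that
\[
\lim_{\delta\to0}\limsup_{n\to\infty}m_Y(\operatorname{osc}(W_n,\delta)>\eps)=0\quad\text{for all $\eps>0$.}
\]
Fix $\delta>0$ and put $n'=[n/(2\bar r)]$. With probability tending to $1$, the first $n'$ excursions are complete by time $n$ and, by~\eqref{eq-rmax}, each has length at most $\delta n$. On this event, $b_n^{-1}\max_{j<n'}V^\sharp\circ F^j\le\operatorname{osc}(W_n,\delta)$. Hence the left-hand side tends to zero in probability, and~\eqref{eq-sharp} follows from Lemma~\ref{lem-rare}(b).

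\vspace{1ex}\noindent{\em Sufficiency.}
We first straighten the excursions. We claim that for each $y$ there are $0=\lambda_0\le\lambda_1\le\dots\le\lambda_r=1$ with $|V_\ell-\lambda_\ell V|\le2V^\sharp$. This is clear if $V=0$. Otherwise, let $\sigma(x)V$ be the point of $[0,V]$ nearest to $x\in\R^d$. The function $\sigma$ has Lipschitz constant $1/|V|$ and is monotone along every segment. For $i\le\ell$, the point $V_\ell$ is within $V^\sharp$ of $[V_i,V]$, and $\sigma\ge\sigma(V_i)$ on this segment. So $\sigma(V_\ell)\ge\sigma(V_i)-V^\sharp/|V|$. Since also $|V_\ell-\sigma(V_\ell)V|\le V^\sharp$, the choice $\lambda_\ell=\max_{i\le\ell}\sigma(V_i)$ proves the claim.

For $[nt]=r_j+\ell$ with $0\le\ell<r\circ F^j$, define
\[
\widetilde W_n(t)=b_n^{-1}\bigl(\Phi_j+\lambda_\ell\circ F^j\;\Phi\circ F_H^j\bigr).
\]
Fix $T>0$, and put $\delta_n=2b_n^{-1}\max_{j\le nT}V^\sharp\circ F^j$. Then $\sup_{[0,T]}|W_n-\widetilde W_n|\le\delta_n$, and $\delta_n\to0$ in probability by~\eqref{eq-sharp}.

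Over the $j$th complete excursion, the completed graphs of $\widetilde W_n$ and $U_n$ both wait at $b_n^{-1}\Phi_j$ for a positive time, and then traverse the segment $b_n^{-1}[\Phi_j,\Phi_{j+1}]$ monotonically. So they can be parametrised with equal spatial components, and with time components differing by at most $n^{-1}r\circ F^j$. Over the final incomplete excursion, $|\widetilde W_n-U_n|\le\delta_n+b_n^{-1}|v|_\infty\ell_{[nT]}$. Altogether, the $M_1$ distance between $W_n$ and $U_n$ on $[0,T]$ is at most
\[
2\delta_n+b_n^{-1}|v|_\infty\ell_{[nT]}+n^{-1}\max\nolimits_{j\le nT}r\circ F^j .
\]
This tends to zero in probability by~\eqref{eq-rem} and~\eqref{eq-rmax}. Finally, $U_n\to_wW$ in the $J_1$ topology, and hence in the weaker $M_1$ topology. The result follows from~\cite[Theorem~3.1]{Billingsley99}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD01}
J.~Aaronson and M.~Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps. {\em Stoch. Dyn.} {\bf 1} (2001) 193--237.

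\bibitem{Baldi79}
P.~Baldi. Lois stables sur les d\'eplacements de $\R^d$. In {\em Probability Measures on Groups}, Lecture Notes in Math. {\bf 706}, Springer, 1979.

\bibitem{Billingsley99}
P.~Billingsley. {\em Convergence of Probability Measures}, second edition. Wiley, 1999.

\bibitem{BHM05}
H.~Bruin, M.~Holland and I.~Melbourne. Subexponential decay of correlations for compact group extensions of nonuniformly expanding systems. {\em Ergodic Theory Dynam. Systems} {\bf 25} (2005) 1719--1738.

\bibitem{CFKM20}
I.~Chevyrev, P.~K. Friz, A.~Korepanov and I.~Melbourne. Superdiffusive limits for deterministic fast-slow dynamical systems. {\em Probab. Theory Related Fields} {\bf 178} (2020) 735--770.

\bibitem{DR78}
R.~Durrett and S.~I. Resnick. Functional limit theorems for dependent variables. {\em Ann. Probab.} {\bf 6} (1978) 829--846.

\bibitem{FMT03}
M.~Field, I.~Melbourne and A.~T\"or\"ok. Decay of correlations, central limit theorems and approximation by Brownian motion for compact Lie group extensions. {\em Ergodic Theory Dynam. Systems} {\bf 23} (2003) 87--110.

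\bibitem{Gordin69}
M.~I. Gordin. The central limit theorem for stationary processes. {\em Soviet Math. Dokl.} {\bf 10} (1969) 1174--1176.

\bibitem{GM13}
G.~A. Gottwald and I.~Melbourne. A Huygens principle for diffusion and anomalous diffusion in spatially extended systems. {\em Proc. Natl. Acad. Sci. USA} {\bf 110} (2013) 8411--8416.

\bibitem{GM16}
G.~A. Gottwald and I.~Melbourne. Central limit theorems and suppression of anomalous diffusion for systems with symmetry. {\em Nonlinearity} {\bf 29} (2016) 2941--2960. Numbering as in arXiv:1404.0770.

\bibitem{Gouezel04}
S.~Gou\"ezel. Central limit theorem and stable laws for intermittent maps. {\em Probab. Theory Related Fields} {\bf 128} (2004) 82--122.

\bibitem{Gouezel10}
S.~Gou\"ezel. Characterization of weak convergence of Birkhoff sums for Gibbs-Markov maps. {\em Israel J. Math.} {\bf 180} (2010) 1--41.

\bibitem{GK91}
S.~W. Graham and G.~Kolesnik. {\em Van der Corput's Method of Exponential Sums}. Cambridge University Press, 1991.

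\bibitem{Hennion93}
H.~Hennion. Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. {\em Proc. Amer. Math. Soc.} {\bf 118} (1993) 627--634.

\bibitem{JS03}
J.~Jacod and A.~N. Shiryaev. {\em Limit Theorems for Stochastic Processes}, second edition. Springer, 2003.

\bibitem{KPZ}
D.~Kocheim, F.~P\"uhringer and R.~Zweim\"uller. A functional stable limit theorem for Gibbs-Markov maps. arXiv:1809.06538.

\bibitem{LMM}
Y.~Lima, C.~Matheus and I.~Melbourne. Nonstandard functional central limit theorem for nonuniformly hyperbolic dynamical systems, including Bunimovich stadia. arXiv:2507.03204.

\bibitem{LSV99}
C.~Liverani, B.~Saussol and S.~Vaienti. A probabilistic approach to intermittency. {\em Ergodic Theory Dynam. Systems} {\bf 19} (1999) 671--685.

\bibitem{Matharu19}
B.~S. Matharu. {\em Statistical Properties of Compact Group Extensions of Non-Uniformly Expanding Dynamical Systems}. PhD thesis, University of Warwick, 2019.

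\bibitem{MN04}
I.~Melbourne and M.~Nicol. Statistical properties of endomorphisms and compact group extensions. {\em J. London Math. Soc.} {\bf 70} (2004) 427--446.

\bibitem{MPT}
I.~Melbourne, F.~P\`ene and D.~Terhesiu. Multivariate stable mixing local limit theorem for intermittent diffeomorphisms and flows. arXiv:2610.15720.

\bibitem{MV20}
I.~Melbourne and P.~Varandas. Convergence to a L\'evy process in the Skorohod $M_1$ and $M_2$ topologies for nonuniformly hyperbolic systems, including billiards with cusps. {\em Comm. Math. Phys.} {\bf 375} (2020) 653--678.

\bibitem{MZ15}
I.~Melbourne and R.~Zweim\"uller. Weak convergence to stable L\'evy processes for nonuniformly hyperbolic dynamical systems. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 51} (2015) 545--556.

\bibitem{NMA01}
M.~Nicol, I.~Melbourne and P.~Ashwin. Euclidean extensions of dynamical systems. {\em Nonlinearity} {\bf 14} (2001) 275--300.

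\bibitem{Rvaceva62}
E.~L. Rva\v{c}eva. On domains of attraction of multi-dimensional distributions. {\em Select. Transl. Math. Statist. Probab.} {\bf 2} (1962) 183--205.

\bibitem{TK10}
M.~Tyran-Kami\'nska. Weak convergence to L\'evy stable processes in dynamical systems. {\em Stoch. Dyn.} {\bf 10} (2010) 263--289.

\bibitem{Whitt02}
W.~Whitt. {\em Stochastic-Process Limits}. Springer, 2002.

\bibitem{Young99}
L.-S. Young. Recurrence times and rates of mixing. {\em Israel J. Math.} {\bf 110} (1999) 153--188.

\bibitem{Zweimueller07}
R.~Zweim\"uller. Mixing limit theorems for ergodic transformations. {\em J. Theoret. Probab.} {\bf 20} (2007) 1059--1071.

\end{thebibliography}

\end{document}
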